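\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Exact bounds for random ReLU layers]{Exact bounds for random ReLU layers and the critical depth for adversarial examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_L:\R^d\to\R$ be a bias-free ReLU network with $L$ hidden layers of width $N$ and independent Gaussian weights. At fixed depth, a perturbation of relative size $d^{-1/2}$ reverses the sign of $f_L$ at a given input. Bartlett, Bubeck and Cherapanamjeri showed that this fails when $L\ge d^3$ and $N$ is extremely large, leaving open where the transition occurs and whether it occurs at ordinary widths.

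We prove that a Gaussian ReLU layer sends any set of directions of Gaussian width $w\le\sqrt N$ to one of expected width at most $w-cw^2/\sqrt N+C/\sqrt N$. The leading constant is one, so the bound can be iterated. It follows that, for every input dimension, $f_L$ with high probability does not change sign anywhere once $L\gg\sqrt N$. Conversely, adversarial examples persist while $L\ll\min(\sqrt d,N^{1/3})$. For $N\gg(d\log d)^{3/2}$ we determine the critical depth: it is of order $\sqrt{d\log d}$. For narrower networks its exact order remains open.

The one-layer bound is proved by lifting the layer to a max-min problem and applying Gordon's comparison theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results}

\subsection{An exact bound for a Gaussian ReLU layer}
Let $d\ge2$, and let $W_1\in\R^{N\times d}$, $W_2,W_3,\ldots\in\R^{N\times N}$ and $a\in\R^N$ have independent $\mathcal N(0,1)$ entries. We consider the network
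\begin{equation}
y_0(x)=x,\qquad y_\ell(x)=\sqrt{2/N}\,\big(W_\ell\, y_{\ell-1}(x)\big)_+,\qquad f_L(x)=\ip{a}{y_L(x)}.
\end{equation}
For $A\subset\R^d$, put
\[
\pp_L(A)=\Prob\big(f_L\text{ takes both a positive and a negative value on }A\big).
\]
Fix $x_0\in S^{d-1}$ and let $B_r=\{x\in S^{d-1}:|x-x_0|\le r\}$. Apart from the event $f_L(x_0)=0$, of probability at most $L2^{-N}$, $\pp_L(B_r)$ is the probability that $x_0$ has an \emph{adversarial example} within distance $r$. By homogeneity, $\pp_L(B_2)=\pp_L(\R^d)$.

A series of works \cite{DS,BCGT,BBC,MW} shows that, at fixed depth, adversarial examples exist at distance of order $d^{-1/2}$. Bartlett, Bubeck and Cherapanamjeri \cite{BBC} also proved that some restriction on the depth is needed. If $L\ge d^3$ and the width exceeds a high power of $Ld$, then with constant probability $f_L$ is close to a nonzero constant on the sphere. Two questions are left open. At which depth do adversarial examples disappear? And does polynomial depth remove them at ordinary widths such as $N=d$? In the latter regime a net of the input sphere is too large for a union bound, and some inputs switch off a whole layer.

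We approach the second question through the set of directions that the network can produce. For a bounded set $T\subset\R^n$ let $w(T)=\E\sup_{t\in T}\ip ht$, with $h\sim\mathcal N(0,I_n)$ and $w(\emptyset)=0$. For $T\subset S^{n-1}$ and a standard Gaussian matrix $W\in\R^{N\times n}$, let
\[
\mathcal R(T)=\bigg\{\frac{(Wt)_+}{|(Wt)_+|}:\ t\in T,\ (Wt)_+\neq0\bigg\}.
\]
Let $T_\ell$ be the set of directions of the nonzero vectors $y_\ell(x)$, $x\in\R^d$. Thus $T_{\ell+1}=\mathcal R(T_\ell)$ with $W=W_{\ell+1}$.

\begin{theorem}\label{thm:layer}
There are universal constants $c,C>0$ such that for all $n,N$ and all $T\subset S^{n-1}$ with $w(T)\le\sqrt N$,
\begin{equation}\label{eq:layer}
\E\, w(\mathcal R(T))\le w(T)-c\,\frac{w(T)^2}{\sqrt N}+\frac C{\sqrt N}.
\end{equation}
Consequently, $\E\,w(T_L)\le C(1+\sqrt N/L)$ for all $d,N,L$.
\end{theorem}

We call \eqref{eq:layer} exact because the coefficient of $w(T)$ is one. A bound that uses only the Lipschitz property of the ReLU loses a constant factor at each layer, which is exponential in $L$ after iteration. The gain in \eqref{eq:layer} is a second-order effect and would be erased by any such loss.

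The method comes from Han \cite{Han}, who obtained optimal constants for the process $t\mapsto|Wt|^2$. He made the image $Wt$ a free variable, imposed the constraint by a Lagrange multiplier, and applied the Gaussian min-max theorem. We apply this lifting to the normalized ReLU image. The new work lies in solving the auxiliary problem to second order.

\subsection{From width to sign}
Theorem \ref{thm:layer} brings the width down to a constant at depth $\sqrt N$. A second argument takes over from there and answers the second question.

\begin{theorem}\label{thm:sign}
For every $\epsilon>0$ there is $K=K(\epsilon)$ such that, for all $d$ and $N$,
\[
L\ge K\sqrt N\quad\Longrightarrow\quad \pp_L(\R^d)\le\epsilon.
\]
\end{theorem}

\begin{remark}
Gordon's theorem has been applied to ReLU layers in order to bound injectivity thresholds, for one layer in \cite{MBBDN} and for several in \cite{Sto}. The one-layer threshold is determined in \cite{Xie}, and recovery of the input of a deep random network is studied in \cite{Info}. Uniform control of the angles between features in wide networks appears in \cite{BGW}. We are not aware of an earlier bound of the form \eqref{eq:layer}, or of a result like Theorem \ref{thm:sign} with no relation between $d$ and $N$.
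\end{remark}

\subsection{Organization}
Section \ref{sec:app} states the results on the critical depth, and Section \ref{sec:outline} outlines the argument. Theorems \ref{thm:layer} and \ref{thm:sign} are proved in Sections \ref{sec:layer} and \ref{sec:sign}. The remaining proofs are in Section \ref{sec:rest}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_k$ for the $L^k$ norm of a random variable. The operations $z_+=z\vee0$ and $z_-=(-z)\vee0$ act coordinatewise, $z\one_S$ is the restriction of $z$ to a set $S$ of coordinates, and $\hat y=y/|y|$. The constants $c,C>0$ are universal unless they carry a subscript naming a parameter, and may change from line to line. We write $u\asymp v$ if $cv\le u\le Cv$. Suprema of continuous processes are taken over countable dense subsets.

\section{Applications}\label{sec:app}

Throughout this section $r\in(0,2]$, and
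\[
\rho=\min(r,1/L),\qquad k=d\log(e+rL).
\]

\subsection{Application I: networks of arbitrary width}

\begin{theorem}\label{thm:exist}
For all $d,N,L$ and $r$,
\[
1-C\exp\big(-c\rho^2\min(k,N/L)\big)\le\pp_L(B_r)\le 2r\sqrt d.
\]
\end{theorem}

Suppose $K\ge1$ and $L\le K^{-1}\min(\sqrt d,N^{1/3})$. Taking $r=K\max(d^{-1/2},(L/N)^{1/2})\le1/L$ gives $\pp_L(B_r)\ge1-Ce^{-cK^2}$. Together with Theorem \ref{thm:sign}, this places the critical depth of every architecture between the orders $\min(\sqrt d,N^{1/3})$ and $\sqrt N$. For $N=d$ it lies between $d^{1/3}$ and $d^{1/2}$.

The upper bound $2r\sqrt d$ involves neither depth nor width. A bound of this type in the infinite-width limit is due to \cite{DKL}.

\subsection{Application II: the critical depth of wide networks}
For wide networks, the quantity $\rho\sqrt k$ governs both sides of the transition.

\begin{theorem}\label{thm:wide}
If $N\ge CLk$, then
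\[
1-Ce^{-c\rho^2k}\le\pp_L(B_r)\le C\rho\sqrt k+Ce^{-k}.
\]
\end{theorem}

\begin{corollary}\label{cor:wide}
Let $d\to\infty$ and $N/(d\log d)^{3/2}\to\infty$.
\begin{enumerate}
\item If $L/\sqrt d\to0$, the distance from $x_0$ to the nearest adversarial example is of order $d^{-1/2}$ in probability.
\item If $L/\sqrt{d\log d}\to0$, then $\pp_L(B_r)\to1$ for $r=d^{-1/2+\eta}$ and each fixed $\eta\in(0,1/2)$.
\item If $L/\sqrt{d\log d}\to\infty$, then $\pp_L(\R^d)\to0$.
\end{enumerate}
\end{corollary}

This answers the first question for a range of widths containing all those in the deep-network theorem of \cite{BBC}.

\begin{remark}
We do not determine the order of the critical depth when $N\ll(d\log d)^{3/2}$. Our adversarial examples are also obtained by an existence argument, whereas \cite{BCGT,BBC,MW} find them by one gradient step. Theorem \ref{thm:wide} uses the auxiliary results of Section \ref{sec:sign}, but not Theorem \ref{thm:layer}.
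\end{remark}

\section{Proof outline}\label{sec:outline}

\subsection{Technical tools}
We use Gordon's theorem \cite{Gor85,Gor88} in the following form; see also \cite[Corollary 3.13]{LT}.

\begin{theorem}[Gordon]\label{thm:gordon}
Let $(X_{ij})$ and $(Y_{ij})$ be finite centered Gaussian arrays with $\E X_{ij}X_{i'j'}\ge\E Y_{ij}Y_{i'j'}$ for all indices, and with equality when $i=i'$. Then for any numbers $\psi_{ij}$, the variable $\max_i\min_j(X_{ij}+\psi_{ij})$ is stochastically smaller than $\max_i\min_j(Y_{ij}+\psi_{ij})$.
\end{theorem}

We also use the textbook inequalities of Bernstein, Rosenthal and Sudakov--Fernique, Gaussian concentration, and Sudakov's minoration: a $\delta$-separated set $T$ satisfies $w(T)\ge c\delta\sqrt{\log\#T}$. See \cite{LT,Ver}.

\subsection{Outline for Theorems \ref{thm:layer} and \ref{thm:sign}}
After lifting, Gordon's theorem replaces the set $\{Wt:t\in T\}$ by a single Gaussian vector $g$, which an adversary may move by a distance of about $w(T)$. The adversary wants the direction $y$ of the ReLU output to have a large inner product $q$ with the readout vector.

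We compute the distance $D$ from $g$ to the preimage of $y$ and show that, up to fluctuations, $D\ge q+cq^2/\sqrt N$. The first term is what a linear layer would give. The second comes from coordinates that must cross the kink of the ReLU.

The fluctuations produce the term $C/\sqrt N$ in \eqref{eq:layer}, which stops the iteration at constant width. At that stage the directions fill only a small cap. We then replace the neurons one at a time by linear ones, and show that the probability of a sign change decreases at a definite rate.

\section{Proof of Theorem \ref{thm:layer}}\label{sec:layer}

In this section $g,a\sim\mathcal N(0,I_N)$ are independent. We may assume that $T\ne\emptyset$ and that $N$ exceeds a universal constant.

\subsection{Reduction via Gordon's theorem}
The following consequence of Theorem \ref{thm:gordon} is essentially classical; compare \cite{Gor88,MZ}.

\begin{proposition}\label{prop:lift}
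If $F:\R^N\to\R$ is $1$-Lipschitz and $\emptyset\neq T\subset S^{n-1}$, then
\[
\E\sup_{t\in T}F(Wt)\le\E F(g)+w(T).
\]
\end{proposition}

\begin{proof}
We have
\[
\sup_{t\in T}F(Wt)=\sup_{t\in T,\,z\in\R^N}\ \min_{|u|=1}\big\{F(z)+\ip u{Wt-z}\big\}.
\]
Let $\gamma$ be an independent standard normal variable. Compare $X=\ip u{Wt}+\gamma$ with $Y=\ip ug+\ip ht$, taking $i=(t,z)$ and $j=u$. The covariances differ by $(1-\ip u{u'})(1-\ip t{t'})\ge0$, which vanishes when $t=t'$.

Apply Theorem \ref{thm:gordon} to finite index sets and take expectations. Pass to the limit in $u$ by dominated convergence, and then in $(t,z)$ by monotone convergence. The auxiliary max-min value is $F(g)+\sup_t\ip ht$.
\end{proof}

Let $S_+=\{y\in S^{N-1}:y\ge0\}$. For $y\in S_+$ let $Z_y=\{z:z_+=sy\text{ for some }s>0\}$. Given $\epsilon\in[0,1]$, put $\lambda=1+\epsilon$ and
\[
F_a(z)=\sup_{y\in S_+}\big\{\lambda\ip ay-\operatorname{dist}(z,Z_y)\big\}.
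\]
This function is $1$-Lipschitz. Since $0\in\overline{Z_y}$, it satisfies $-2|a|-|z|\le F_a(z)\le2|a|$.

If $\mathcal R(T)\neq\emptyset$, then $\sup_tF_a(Wt)\ge\lambda\sup_{y\in\mathcal R(T)}\ip ay$. The set $\mathcal R(T)$ is empty with probability at most $2^{-N}$. Proposition \ref{prop:lift}, applied conditionally on $a$, therefore gives
\begin{equation}\label{eq:reduce}
\lambda\,\E\,w(\mathcal R(T))\le w(T)+\E F_a(g)+3\sqrt N\,2^{-N/2}.
\end{equation}

\subsection{The contribution of the kink}
When $g_+\neq0$, define
\[
m=|g_+|,\quad y^0=\frac{g_+}m,\quad\gamma=\ip a{y^0},\quad\kappa=\frac{|(a-\gamma y^0)\one_{g>0}|}m,\quad b=\frac{a-\gamma y^0}\kappa .
\]
Given such a $g$, the variable $\gamma$ is standard normal. For $\alpha\in[0,\pi/2]$ let $v=v(\alpha)=g\cos\alpha+b\sin\alpha$ and
\begin{equation}\label{eq:Gamma}
\Gamma(\alpha)=m^2-|v_+|^2+\sum_{i=1}^N\min\big((g_i)_-,(v_i)_+\big)^2 .
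\end{equation}

\begin{lemma}\label{lem:kink}
There are universal constants $c_1,C_1>0$ such that, for every sufficiently small $\eta>0$, the following event $\mathcal E$ has probability at least $1-C_\eta N^{-2}$:
\begin{gather}
N/3\le m^2\le N,\quad|g|,|a|\le2\sqrt N,\quad|\gamma|\le\eta\sqrt N,\quad|\kappa-1|\le\eta,\label{eq:E1}\\
\Gamma(\alpha)\ge c_1N\alpha^3-C_1\sqrt N\alpha^2\quad\text{for all }\alpha\in[0,\pi/2].\label{eq:E2}
\end{gather}
Moreover, $\E(\kappa-1)^2\one_{\mathcal E}\le C/N$.
\end{lemma}

\begin{proof}
We have $m^2(\kappa^2-1)=\sum_i(a_i^2-g_i^2)\one_{g_i>0}-\gamma^2$. This gives the last assertion. With Bernstein's inequality it also shows that \eqref{eq:E1} fails with exponentially small probability. Assume \eqref{eq:E1} from now on.

\emph{Small angles.} The vector $b\one_{g>0}$ is orthogonal to $g_+$ and has norm $m$. Hence $|v\one_{g>0}|=m$, and
\[
\Gamma(\alpha)=\sum_{g_i>0}(v_i)_-^2-\sum_{g_i\le0}\big((v_i)_+^2-g_i^2\big)_+ .
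\]
Define
\[
A(\tau)=\sum_{g_i>0}(g_i+\tau a_i)_-^2,\qquad B(\tau)=\sum_{g_i\le0}\big((g_i+\tau a_i)_+^2-g_i^2\big)_+ .
\]
If $g_i>0$, then $v_i=s(g_i+\tau_1a_i)$, with $s=\cos\alpha-\gamma\sin\alpha/(\kappa m)$ and $\tau_1=\sin\alpha/(\kappa s)$. If $g_i\le0$, then $v_i=\cos\alpha\,(g_i+\tau_2a_i)$, with $\tau_2=\tan\alpha/\kappa$. So for a small universal $\alpha_0$, small $\eta$, and $\alpha\le\alpha_0$,
\begin{equation}\label{eq:AB}
\Gamma(\alpha)\ge0.99\,A(0.99\alpha)-B(1.01\alpha).
\end{equation}

The ratios $A(\tau)/\tau^2$ and $B(\tau)/\tau^2$ are sums of the i.i.d.\ terms
\[
\one_{g_i>0}(a_i+g_i/\tau)_-^2\quad\text{and}\quad\one_{g_i\le0}(a_i)_+(a_i+2g_i/\tau)_+,
\]
respectively. These terms are nondecreasing in $\tau$ and bounded by $a_i^2\one\{|g_i|\le\tau|a_i|\}$, so each of their moments is $O(\tau)$. Integrating over $g_i$ and using $\E(a_i)_+^3=\sqrt{2/\pi}$, their means are $\tau(1+o(1))/(3\pi)$ and $\tau(1+o(1))/(4\pi)$ as $\tau\to0$.

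By Rosenthal's inequality with exponent $8$, for $N\tau\ge1$ each sum is within $10^{-3}N\tau$ of its mean outside an event of probability $C(N\tau)^{-4}$. Take a union bound over $\tau=1.01^jN^{-1/2}/2$ and use monotonicity. After decreasing $\alpha_0$, with probability at least $1-CN^{-2}$,
\[
A(\tau)\ge0.97\,\frac{N\tau^3}{3\pi},\qquad B(\tau)\le1.03\,\frac{N\tau^3}{4\pi}\qquad\text{for all }\tau\in[N^{-1/2}/2,2\alpha_0].
\]
Now \eqref{eq:AB} gives $\Gamma(\alpha)\ge0.01N\alpha^3$ on $[N^{-1/2},\alpha_0]$. For $\alpha\le N^{-1/2}$, monotonicity of $B(\tau)/\tau^2$ gives $\Gamma(\alpha)\ge-C\sqrt N\alpha^2$. This suffices, because $N\alpha^3\le\sqrt N\alpha^2$ there.

\emph{Large angles.} Let $\Gamma^0(\alpha)$ be the expression \eqref{eq:Gamma} with $b$ replaced by $a$. It is a sum of i.i.d.\ subexponential terms. Its first two terms have equal means, and polar coordinates give
\[
\E\,\Gamma^0(\alpha)=\frac{2N}\pi\int_0^{\alpha/2}\sin^2u\,du=N\,\frac{\alpha-\sin\alpha}{2\pi}.
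\]
Under \eqref{eq:E1} we have $|b-a|\le C\eta\sqrt N$. Thus $|\Gamma-\Gamma^0|\le C\eta N$, and $\Gamma^0$ is $CN$-Lipschitz in $\alpha$. Apply Bernstein's inequality on a finite grid and take $\eta\le c\alpha_0^3$. We obtain $\Gamma(\alpha)\ge N(\alpha-\sin\alpha)/(4\pi)$ on $[\alpha_0,\pi/2]$, outside an event of exponentially small probability.
\end{proof}

\subsection{Solving the auxiliary problem}

\begin{proposition}\label{prop:aux}
There is a universal $C_3\ge1$ such that $\E F_a(g)\le C_3(\epsilon^2\sqrt N+N^{-1/2})$ for all $\epsilon\in[0,1]$.
\end{proposition}

\begin{proof}
Work on $\mathcal E$, with $\eta$ to be fixed below. Let $y\in S_+$ have support $S$, and put
\[
D=\operatorname{dist}(g,Z_y),\qquad p=\ip gy_+,\qquad q=\ip by.
\]
Then $D\le2\sqrt N$ and $q\le3\sqrt N$. Minimizing separately on $S$ and on $S^c$ gives
\begin{equation}\label{eq:dist}
D^2=|g\one_S|^2-p^2+|g_+\one_{S^c}|^2=m^2+|g_-\one_S|^2-p^2 .
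\end{equation}

\emph{Step 1.} We claim that for $q>0$ and universal constants $c_2\in(0,1]$ and $C_2$,
\begin{equation}\label{eq:cost}
D\ge D_*:=q+c_2\frac{q^2}{\sqrt N}-C_2\frac q{\sqrt N}.
\end{equation}
Let $R=\sqrt{p^2+q^2}\le4\sqrt N$. If $R\le m/2$, then $D^2\ge3m^2/4\ge3q^2$ and $q\le\sqrt N/2$, which imply \eqref{eq:cost}.

Otherwise choose $\alpha\in(0,\pi/2]$ with $\sin\alpha=q/R$. Then $\alpha\asymp q/\sqrt N$ and $\ip vy=R$. The latter also holds if $\ip gy<0$, since then $\alpha=\pi/2$. As $y$ is a nonnegative unit vector supported on $S$,
\[
R^2\le|v_+\one_S|^2=|v_+|^2-|v_+\one_{S^c}|^2.
\]
By \eqref{eq:dist},
\[
D^2-q^2\ge m^2-|v_+|^2+|g_-\one_S|^2+|v_+\one_{S^c}|^2\ge\Gamma(\alpha).
\]
So \eqref{eq:E2} gives $D^2\ge q^2\big(1+(cq-C)/\sqrt N\big)$. Taking square roots proves \eqref{eq:cost}.

\emph{Step 2.} Since $p\le m\ip{y^0}y$ and $\ip{y^0}y\in[0,1]$, identity \eqref{eq:dist} gives $1-\ip{y^0}y\le D^2/m^2$. Writing $a=\gamma y^0+\kappa b$, we obtain
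\[
\lambda\ip ay-D\le\lambda\gamma+\lambda\kappa q-\varphi(D),\qquad\varphi(D):=D-6\eta D^2/\sqrt N .
\]
Fix $\eta\le c_2/200$, small enough for Lemma \ref{lem:kink}. Then $\varphi$ is nonnegative and increasing on $[0,2\sqrt N]$.

If $q\le0$, the right side is at most $\lambda\gamma$. If $q>0$, then $0\le D_*\le4q$ and $\varphi(D)\ge\varphi(D_*)$. The right side is then at most
\[
\lambda\gamma+\Big(\lambda\kappa-1+\frac{C_2}{\sqrt N}\Big)q-\frac{c_2q^2}{2\sqrt N}.
\]
Maximizing over $q$ shows that, on $\mathcal E$,
\[
F_a(g)\le\lambda\gamma+\frac{\sqrt N}{2c_2}\Big(\lambda\kappa-1+\frac{C_2}{\sqrt N}\Big)^2 .
\]
By Lemma \ref{lem:kink}, the square has expectation at most $C(\epsilon^2+1/N)$ on $\mathcal E$. Finally, Cauchy--Schwarz gives $|\E\gamma\one_{\mathcal E}|\le C/N$ and $\E F_a(g)\one_{\mathcal E^c}\le2\E|a|\one_{\mathcal E^c}\le CN^{-1/2}$.
\end{proof}

\subsection{Conclusion of the proof}
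Write $w=w(T)$. By \eqref{eq:reduce} and Proposition \ref{prop:aux},
\[
\E\,w(\mathcal R(T))\le w-\epsilon w/2+C_3\epsilon^2\sqrt N+C/\sqrt N.
\]
The choice $\epsilon=w/(4C_3\sqrt N)$ proves \eqref{eq:layer}, with $c\le1/2$.

For $\ell\ge1$ we have $T_\ell\subset S^{N-1}$, so $w(T_\ell)\le\sqrt N$. By Jensen's inequality, $u_\ell=\E\,w(T_\ell)$ satisfies
\[
u_{\ell+1}\le u_\ell-c(u_\ell^2-u_*^2)/\sqrt N,\qquad u_*=\sqrt{C/c}.
\]
We may assume $u_*\le\sqrt N$. The right side is increasing in $u_\ell\in[0,\sqrt N]$ and fixes $u_*$. Hence $e_\ell=(u_\ell-u_*)_+$ satisfies $e_{\ell+1}\le e_\ell-ce_\ell^2/\sqrt N$, and so $e_L\le\sqrt N/(cL)$. \qed

\section{Proof of Theorem \ref{thm:sign}}\label{sec:sign}

\subsection{Linearizing a layer}
Call a nonnegative functional $\Psi$ of real functions on a set $A$ \emph{submodular} if
\[
\Psi(f\vee f')+\Psi(f\wedge f')\le\Psi(f)+\Psi(f').
\]
For $x_*\in A$ and $k\ge1$, define
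\[
\Psi_0(f)=\one\{\sup f>0>\inf f\},\qquad\Psi_k(f)=\big(\sup f-f(x_*)\big)^k.
\]

Both are submodular. Consider $\Psi_0$ first. If one of $f,f'$ does not change sign, then one of $f\vee f'$, $f\wedge f'$ does not. If neither changes sign, then they have the same sign or are ordered, and the left side is zero.

For $\Psi_1$, the inequality follows from $\sup(f\vee f')=\sup f\vee\sup f'$ and $\sup(f\wedge f')\le\sup f\wedge\sup f'$. Moreover, each term on the left is at most $\Psi_1(f)\vee\Psi_1(f')$. These two facts give the inequality for every increasing convex function of $\Psi_1$, in particular for $\Psi_k$.

Let $\omega_i$ be the rows of $W$, and let $\delta_i$ be independent Bernoulli$(1/2)$ variables. Fix a map $t:A\to\R^n$ and a function $G$ on $A$, and put $z=|a_i|\ip{\omega_i}t$. Since $(a_i,\omega_i)$ and $(-a_i,-\omega_i)$ have the same law,
\begin{multline}\label{eq:swap}
\E\Psi\big(G+\delta_ia_i\ip{\omega_i}t\big)-\E\Psi\big(G+a_i\ip{\omega_i}t_+\big)\\
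=\tfrac12\E\big[\Psi(G+z)+\Psi(G)-\Psi(G+z_+)-\Psi(G-z_-)\big]\ge0 .
\end{multline}
This pairing is a variant of the proof of the contraction principle in \cite{LT}. Linear networks with Bernoulli masks also describe the Jacobian at one fixed input \cite{HN}.

Apply \eqref{eq:swap} to each neuron of the last layer, conditionally on everything else. The resulting linear layer has the law of $\chi\ip ht$, where $\chi^2=(2/N)\sum_i\delta_ia_i^2$ is independent of $h$. Therefore
\[
\E\Psi(f_{\ell+1})\le\E\Psi(\chi f_\ell),\qquad f_0(x):=\ip hx,
\]
also conditionally on the first $\ell$ layers. For $1\le k\le cN$ we have $\E\chi^k\le\E e^{k(\chi^2-1)/2}\le e^{Ck^2/N}$. We have proved the following.

\begin{proposition}\label{prop:dom}
For every $A\subset\R^d$, the probability $\pp_L(A)$ is nonincreasing in $L\ge0$. If $A$ is bounded, $x_*\in A$ and $1\le k\le cN$, then
\[
\Big\|\sup_{x\in A}|f_L(x)-f_L(x_*)|\Big\|_k\le2e^{CkL/N}\Big\|\sup_{x\in A}\ip h{x-x_*}\Big\|_k .
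\]
\end{proposition}

\subsection{A strict gain in a small cap}

\begin{proposition}\label{prop:strict}
Let $t_0\in S^{n-1}$. Let $\Xi\subset t_0^\perp$ contain $0$ and satisfy $\sup_{\xi\in\Xi}|\xi|\le1/20$ and $w:=w(\Xi)\le K$. Let $\pp$ and $\pp'$ be the probabilities that $\ip ht$ and $\ip a{(Wt)_+}$, respectively, change sign on $t_0+\Xi$. If $N\ge C$, then
\[
\pp\le w,\qquad\pp'\le\pp-c_Kw^2/\sqrt N.
\]
\end{proposition}

\begin{proof}
Write $h=\gamma t_0+h^\perp$. Given $h^\perp$, a sign change of $\ip ht$ confines $\gamma$ to an interval of expected length $2w$. Hence $\pp\le2w/\sqrt{2\pi}\le w$.

For the second bound, assume $w>0$. Linearize the neurons in the order $N,N-1,\ldots,1$, using \eqref{eq:swap} with $\Psi_0$. No step decreases the probability of a sign change, and the final probability is at most $\pp$. It suffices to show that step $j$ gains $c_Kw^2N^{-3/2}$ whenever $j\le c_*N$, for a small universal $c_*$.

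\emph{Step 1: conditioning.} At step $j$, the neurons $i>j$ contribute $\sigma\ip ht$, where $\sigma^2=\sum_{i>j}\delta_ia_i^2$. Divide the whole function by $\sigma$, and put
\[
H(\xi)=\sigma^{-1}\sum_{i<j}a_i\ip{\omega_i}{t_0+\xi}_+,\qquad s=|a_j|/\sigma .
\]
By \eqref{eq:swap} with $\Psi_1$, we have $\E\sigma\sup|H-H(0)|\le2\sqrt j\,w$. Also $\E\sigma^2H(0)^2\le j$. So if $c_*$ is small and $N$ is large, then with probability at least $1/3$,
\[
N/4\le\sigma^2\le N,\quad1/2\le|a_j|\le2,\quad|H(0)|\le1,\quad\sup|H-H(0)|\le w/4 .
\]
Condition on $H,\sigma,a_j$ in this event. Then $s\asymp N^{-1/2}$ and $s\le1$, while $h$ and $\omega_j$ remain independent standard Gaussian vectors.

\emph{Step 2: an event on which there is a gain.} Write $\omega_j=\zeta t_0+u$ with $u\perp t_0$. In \eqref{eq:swap} we now have
\[
G=H+\gamma+\ip{h^\perp}\xi,\qquad z=s(\zeta+\ip u\xi).
\]
Almost surely, none of the four functions there vanishes at $\xi=0$. For these functions, $\Psi_0=\one\{\sup>0\}+\one\{\inf<0\}-1$, and both indicators are submodular.

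We keep only the gain from the first indicator. Since $G-z_-\le G+z/2$, it equals one on the event
\begin{equation}\label{eq:dip}
s\zeta/2+M(s/2)\le-\gamma<\min\big(M(0),s\zeta+M(s)\big),
\end{equation}
where $M(r)=\sup_\xi\{H(\xi)+\ip{h^\perp+ru}\xi\}$. The function $M$ is convex, so
\[
\Delta:=\tfrac12\big(M(0)+M(s)\big)-M(s/2)\ge0.
\]
Suppose $|s\zeta+M(s)-M(0)|\le\Delta$, which confines $\zeta$ to an interval of length $2\Delta/s$. Then \eqref{eq:dip} holds whenever $0\le-\gamma-s\zeta/2-M(s/2)<\Delta/2$. Given $(h^\perp,u)$, these conditions describe a set of pairs $(\zeta,\gamma)$ of area $\Delta^2/s$.

Let $Y=\sup_\xi|\ip{h^\perp}\xi|+\sup_\xi|\ip u\xi|$. Then $M$ is $Y$-Lipschitz, and on this set $|\zeta|\le2Y$ and $|\gamma|\le1+K+3Y$. The Gaussian density there is at least $c_Ke^{-11Y^2}$. By Cauchy--Schwarz, the probability of \eqref{eq:dip} is at least
\[
\frac{c_K}s\,\E\big[\Delta^2e^{-11Y^2}\big]\ge\frac{c_K(\E\Delta)^2}{s\,\E e^{11Y^2}}\ge\frac{c_K(\E\Delta)^2}s .
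\]
The last step uses Gaussian concentration: $Y$ is $1/10$-Lipschitz and $\E Y\le4K$, so $\E e^{11Y^2}\le C_K$.

\emph{Step 3: the mean of $\Delta$.} The function $V(\tau)=\E\sup_\xi\{H(\xi)+\tau\ip{h^\perp}\xi\}$ is convex, and $V(1)-V(0)\ge w/2$. Its slope on $[1,\infty)$ is therefore at least $w/2$. Since $\E M(r)=V(\sqrt{1+r^2})$,
\[
\E\Delta\ge V\Big(\frac{1+\sqrt{1+s^2}}2\Big)-V\big(\sqrt{1+s^2/4}\big)\ge\frac w2\Big(\frac{s^2}5-\frac{s^2}8\Big).
\]
So step $j$ gains at least $c_Ks^3w^2\ge c_Kw^2N^{-3/2}$.
\end{proof}

\subsection{Two inputs}
Estimates of the following type are known; compare \cite{BGW}. We include a proof to obtain the dependence on $N/L$ that we need.

\begin{lemma}\label{lem:pair}
Let $x\neq x'$ be unit vectors in any input dimension. With probability at least $1-Ce^{-cN/L}$, both $|y_L(x)|$ and $|y_L(x')|$ lie in $[1/2,2]$, and
\[
|\hat y_L(x)-\hat y_L(x')|\asymp\min(|x-x'|,1/L).
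\]
\end{lemma}

\begin{proof}
We may assume $L\le cN$. Consider one layer applied to unit vectors at angle $\vartheta$ and distance $D>0$, with outputs $y,y'$. The arc-cosine formula \cite{CS} gives
\[
\mu(D):=\frac{\E|y-y'|^2}{D^2}=1-\frac{\sin\vartheta-\vartheta\cos\vartheta}{\pi(1-\cos\vartheta)}\in[1/2,1),
\]
and $\psi(D):=-\frac12\log\mu(D)\asymp D$. Each coordinate of
\[
U=\Big(|y|^2-1,\ |y'|^2-1,\ \frac{|y-y'|^2}{D^2}-\mu(D),\ \frac{|y|^2-|y'|^2}D\Big)
\]
is an average of $N$ i.i.d.\ centered variables with subexponential norm at most $C$.

Call the layer good if $|U|\le c_0$, for a small universal $c_0$. This fails with probability at most $Ce^{-cN}$. The distance $D'$ between the new directions satisfies
\[
D'^2=\frac{|y-y'|^2-(|y|-|y'|)^2}{|y||y'|}.
\]
So on a good layer, each of $\log(D'/D)+\psi(D)$, $\log|y|$ and $\log|y'|$ has the form $\zeta=\Lambda(U)+O(|U|^2)$, with $\Lambda$ a linear form of bounded norm. By Bernstein's inequality, $|U|\one_{\rm good}$ is subgaussian at scale $N^{-1/2}$. Cauchy--Schwarz then gives
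\[
\E e^{s\zeta}\one_{\rm good}\le e^{Cs^2/N}\qquad(1\le|s|\le cN).
\]

Apply the maximal inequality to the corresponding exponential supermartingales, with $|s|=cN/L$. With probability at least $1-Ce^{-cN/L}$, all layers are good and all partial sums of the three sequences $\zeta$ lie in $[-1/2,1/2]$. This proves the claim on the norms.

It also shows that the distance $D_\ell$ at layer $\ell$ is within a factor $2$ of $\tilde D_\ell=D_0\exp(-\sum_{j<\ell}\psi(D_j))$. Finally,
\[
1/\tilde D_{\ell+1}-1/\tilde D_\ell=(e^{\psi(D_\ell)}-1)/\tilde D_\ell\asymp1,
\]
so $1/D_L\asymp1/D_0+L$.
\end{proof}

\subsection{Conclusion of the proof}
Fix $\epsilon>0$. Each layer after the first has only negative weights with probability $2^{-N^2}$, and then $f_L\equiv0$. This settles bounded $N$, so we may assume $N\ge N_0(\epsilon)$.

Let $\ell_*$ be a large universal integer and let $\ell\ge\ell_0:=\lceil\sqrt N\rceil+\ell_*$. By Theorem \ref{thm:layer} and Markov's inequality, with probability at least $1-\epsilon/2$,
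\[
w(T_{\ell-\ell_*})\vee w(T_\ell)\le K_0:=C/\epsilon.
\]
On this event, Sudakov's minoration gives a $\delta$-net of $T_{\ell-\ell_*}$ with at most $e^{CK_0^2/\delta^2}$ points. This bound does not depend on $N$.

Condition on the first $\ell-\ell_*$ layers and apply the next $\ell_*$. By Lemma \ref{lem:pair}, with probability tending to one as $N\to\infty$, the images of the net points have norm at least $1/2$ and their directions are within $C/\ell_*$ of each other. With probability tending to one, each of these layers is also $3$-Lipschitz. Choosing $\ell_*$ large and then $\delta$ small, we conclude that $T_\ell$ is empty or has diameter at most $1/40$.

In the second case, pick $t_0\in T_\ell$ and put $\Xi=\{t/\ip t{t_0}-t_0:t\in T_\ell\}$. This is a $2$-Lipschitz image of $T_\ell$. Hence $\sup|\xi|\le1/20$, and $w(\Xi)\le2K_0$ by the Sudakov--Fernique inequality.

Let $P_\ell$ be the conditional probability of a sign change of $f_\ell$ given the first $\ell$ layers, so that $\pp_\ell:=\pp_\ell(\R^d)=\E P_\ell$. We have found an event $\mathcal G_\ell$, of probability at least $1-\epsilon$, on which either $P_\ell=0$ or Proposition \ref{prop:strict} applies. Off this event we use the conditional monotonicity from \eqref{eq:swap}. Thus
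\[
\pp_\ell-\pp_{\ell+1}\ge\frac{c_\epsilon}{\sqrt N}\,\E P_\ell^2\one_{\mathcal G_\ell}\ge\frac{c_\epsilon}{\sqrt N}(\pp_\ell-\epsilon)_+^2\qquad(\ell\ge\ell_0).
\]
If $\pp_L>2\epsilon$, then $\pp_\ell>2\epsilon$ for all $\ell\le L$. Summing gives $L\le\ell_0+\sqrt N/(c_\epsilon\epsilon^2)$. This proves the theorem with $2\epsilon$ in place of $\epsilon$. \qed

\section{Remaining proofs for Section \ref{sec:app}}\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:exist}}
For the upper bound we may assume $r\le1/2$. Write $h=\gamma x_0+h^\perp$. If $\ip hx$ changes sign on $B_r$, then $|\gamma|\le r|h|$, and hence $|\gamma|\le2r|h^\perp|$. By Proposition \ref{prop:dom}, $\pp_L(B_r)\le\pp_0(B_r)\le2r\sqrt d$.

For the lower bound, note that the projection of $B_r$ onto $x_0^\perp$ contains the ball of radius $r/2$. By a volume comparison, $B_r$ has a $(\rho/20)$-separated subset that contains $x_0$ and has at least $(10r/\rho)^{d-1}\ge e^{k/2}$ points.

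Let $k'=c_0\min(k,N/L)$ with $c_0$ small. We may assume $k'\ge1$, since otherwise the bound is trivial. Keep $\lfloor e^{k'}\rfloor$ of the points, including $x_0$, and denote them by $x_j$. By Lemma \ref{lem:pair} and a union bound, with probability at least $1-Ce^{-k'}$ all distances between the vectors $\hat y_j=\hat y_L(x_j)$ are of order $\rho$.

Condition on these vectors. By Sudakov's minoration and Gaussian concentration, with probability at least $1-2e^{-ck'}$,
\[
\max_j\ip a{\hat y_j-\hat y_0}\ge c\rho\sqrt{k'},\qquad\min_j\ip a{\hat y_j-\hat y_0}\le-c\rho\sqrt{k'}.
\]
Then $f_L$ changes sign on $B_r$, unless the standard normal variable $\ip a{\hat y_0}$ has modulus at least $c\rho\sqrt{k'}$. Since $\rho\le1$, the total failure probability is at most $Ce^{-c\rho^2k'}$. \qed

\subsection{Proof of Theorem \ref{thm:wide}}
The lower bound is contained in Theorem \ref{thm:exist}, and so is the upper bound when $r\le1/L$.

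Let $r>1/L$. Choose a $(1/L)$-net $\{x_j\}$ of $B_r$ that contains $x_0$ and has at most $(1+2rL)^d\le e^{2k}$ points. Let $A_j$ be the cap of radius $1/L$ around $x_j$. Since $kL\le cN$ and $k\ge d$, Proposition \ref{prop:dom} gives
\[
\Big\|\sup_{A_j}|f_L-f_L(x_j)|\Big\|_k\le C\sqrt k/L .
\]
Use Markov's inequality, Lemma \ref{lem:pair} and the Gaussian tail bound. Outside an event of probability $Ce^{-3k}$, for each fixed $j$,
\[
\sup_{A_j}|f_L-f_L(x_j)|\le\frac{C\sqrt k}L,\qquad|y_L(x_j)|\ge\frac12,\qquad|\ip a{\hat y_L(x_j)-\hat y_L(x_0)}|\le\frac{C\sqrt k}L .
\]
If these hold for all $j$, then a sign change on $B_r$ forces $|\ip a{\hat y_L(x_0)}|\le C\sqrt k/L$. This has probability at most $C\sqrt k/L=C\rho\sqrt k$. A union bound over $j$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:wide}}
For (1), take $r=K/\sqrt d$ with $K$ fixed. For large $d$ we have $r\le1/L$ and $N/L\ge d$. Theorem \ref{thm:exist} then gives $1-Ce^{-cK^2}\le\pp_L(B_r)\le2K$.

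For (2), we have $N/L\ge d\log d$ for large $d$. If $L\le d^{(1-\eta)/2}$, then $\rho^2d\ge d^\eta$. Otherwise $k\ge(\eta/2)\,d\log d$, and $\rho=1/L$. In both cases $\rho^2\min(k,N/L)\to\infty$, and Theorem \ref{thm:exist} applies.

For (3), choose $L'\le\min(L,d)$ such that $L'/\sqrt{d\log d}\to\infty$ and $L'd\log d/N\to0$. Theorem \ref{thm:wide} with $r=2$ gives $\pp_{L'}(\R^d)\to0$. By Proposition \ref{prop:dom}, $\pp_L(\R^d)\le\pp_{L'}(\R^d)$. \qed

\end{document}
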